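# Non-linear projective toric varieties: the complete splitting of their K-theory

Claude

*Autonomous unpublished manuscript*

*We compute the algebraic K-theory of non-linear sheaves on an arbitrary projective toric variety and determine how many copies of $A(\ast)$ split off. This number exceeds the known Ehrhart bound for every polytope other than a standard simplex. In dimension $n\le 4$ it is at least $n+1$. In every higher dimension a Steenrod square can make it smaller, and it can be as small as $O(\log n)$.*

---

A lattice polytope $P\subset\mathbb R^n$ with non-empty interior determines a monoid $S_F$ for each non-empty face $F$. These monoids give the charts of a projective toric variety $X_P$. Hüttemann [H1] introduced non-linear sheaves on $X_P$, which are diagrams of pointed $S_F$-spaces that glue up to homotopy. He proved that their K-theory space $K^{\rm nl}(X_P)$ has $k+1$ copies of Waldhausen's $A(\ast)$ as a direct factor, where $k$ counts the integral roots of the Ehrhart polynomial $E_P$. The complementary factor was identified only for standard simplices, that is, lattice simplices of volume $1/n!$. If $P$ has an interior lattice point, the theorem gives a single copy.

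We compute the whole space. Write $\mathbb S[Y]=\Sigma^\infty_+Y$, let $\mathbb T$ be the circle group, and let $\mathbf A$ be the ring spectrum with underlying space $A(\ast)$. Let $T_F\subset\mathbb R^n/\mathbb Z^n$ be the subtorus parallel to $F$, and let $B^{\rm cy}(S_F)[m]$ be the part of the cyclic bar construction of weight $m\in\mathbb Z^n$. Put
$$\Theta_P=\operatorname*{holim}_F\ \mathbb S[T_F],\qquad B_m=\operatorname*{holim}_F\ \mathbb S\big[B^{\rm cy}(S_F)[m]\big].$$
The spectrum $\Theta_P$ is finite. Let $s(P)$ be the largest number of copies of $\mathbb S$ that split off it, and let $r(P)$ be the rank of $H_0\Theta_P$.

We say that $s$ copies of $A(\ast)$ *split off* $K^{\rm nl}(X_P)$ if $\mathbf A^s$ is a retract, as an $\mathbf A$-module, of the associated connective spectrum. All splittings induced by exact functors are of this kind.

**Theorem 3.4.2.** *Let $P\subset\mathbb R^n$, $n\ge1$, be a lattice polytope with non-empty interior.*

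1. *There is an equivalence of infinite loop spaces*
$$K^{\rm nl}(X_P)\simeq\Omega^\infty\Big((\mathbf A\wedge\Theta_P)\vee\bigvee_{m\ne0}\Sigma(B_m)_{h\mathbb T}\Big).$$
2. *The largest number of copies of $A(\ast)$ that split off is exactly $s(P)$.*
3. *Unless $P$ is a standard simplex, $s(P)\ge k+2$. After inverting the primes $\ell\le(n+1)/2$, one can split off $r(P)\ge n+1$ copies.*
4. *The inequality $s(P)\ge n+1$ holds for all $P$ of dimension $n$ if and only if $n\le4$. For each $n\ge2$ some lattice $n$-simplex has $s(P)\le7\log_2n$.*
5. *As a module, $K^{\rm nl}(X_P)$ is a finite product of copies of $A(\ast)$ if and only if $X_P$ is smooth. There is then one copy for each vertex.*

The first example for (4) is the join of three segments $[0,2]$. It has dimension five, and exactly five copies split off. For $n\ge3$ we show that the minimum of $s(P)$ lies between $4$ and $7\log_2n$. We do not decide whether it tends to infinity. The summand $\mathbb K(R)\wedge\Theta_P$ splits off over every connective ring spectrum $R$ (Theorem 3.3.1), which also improves the linear splitting theorem of [H2].

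Several ingredients have precedents. Smooth complete toric varieties over a field were treated by Vezzosi and Vistoli [VV]. Cortiñas, Haesemeyer, Walker and Weibel [CHWW] split $K\to KH$ for toric varieties and described the fibre in characteristic zero by cyclic homology, using cdh descent. Totaro calculated $KH$ rationally. His argument, presented by Gubeladze in [G2], contains the idea of using two coprime dilations together with Gubeladze's nilpotence property. The spectrum $\Theta_P$ is in effect the Zariski K-theory of a monoid scheme, which Haesemeyer and Weibel [HW] show to be a wedge of spheres in the smooth proper case. Toric schemes over $\mathbb S$ are studied by Bai and Hu [BH]. Our use of weights in topological cyclic homology follows [BHM] and [HM]. Detecting singularities by Euler characteristics of cyclic homology follows Igusa [I] and Bergh and Madsen [BM].

In §1 we study $\Theta_P$ and prove the numerical statements. In §2 we treat the spectra $B_m$. K-theory enters in §3.

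## 1 On Diagrams of Tori

### 1.1 Limits over the face poset

We work in the ∞-category of spectra, and $\lim$ means homotopy limit. Let $M=\mathbb Z^n$. For a non-empty face $F$, the monoid $S_F$ consists of the lattice points in the cone spanned by $P-F$. Its group of units $M_F$ has rank $\dim F$, and $T_F\simeq BM_F$. We write $T=T_P$.

Let $Y$ be a diagram of spectra on the poset $F(P)_0$ of non-empty faces. Let $Y^{\ge q}$ be obtained by replacing the values on faces of dimension less than $q$ by zero. A diagram concentrated at $F$ has as limit the fibre of $Y^F\to\operatorname{map}(\partial F_+,Y^F)$. Hence
$$\lim Y^{\ge q}\big/\lim Y^{\ge q+1}\simeq\bigvee_{\dim F=q}\Sigma^{-q}Y^F .$$
The first differential of the resulting spectral sequence is the cellular coboundary of $P$.

For $Y^F=\mathbb S[T_F]$ we obtain a filtration $\Theta^{\ge q}$ of $\Theta=\Theta_P$. All its quotients are finite spectra with cells in dimensions $\le0$. So $H_0\Theta$ is free abelian, and it is filtered by the subgroups $H_0\Theta^{\ge q}$. The $q$th quotient embeds, by the *leading term*, in
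$$MW_q=\ker\Big(\bigoplus_{\dim F=q}{\textstyle\bigwedge^q}M_F\to\bigoplus_{\dim G=q+1}{\textstyle\bigwedge^q}M_G\Big).$$
This is the group of Minkowski weights of Fulton and Sturmfels [FS].

**1.1.1 Lemma.** *We have $r(P)=\sum_q\operatorname{rank}MW_q\ge n+1$. If $P$ is simple, then $r(P)$ is the number of vertices. If $X_P$ is smooth, then $\Theta_P\simeq\mathbb S^{r(P)}$.*

Here and below $\mathbb S^r$ denotes a wedge of $r$ copies of $\mathbb S$.

**Proof.** The doubling maps of the tori act on $\bigwedge^pM_F$ by $2^p$. Thus the homology spectral sequence degenerates rationally at $E_2$. The oriented normalised volumes of the $q$-faces form a non-zero element of $MW_q$, by Stokes' theorem.

Suppose $P$ is simple. Choose a generic height function and filter the diagram by the lowest vertex of a face. The faces with a given lowest vertex form a Boolean interval. Rationally, the $E_1$-term on this interval is a tensor power of the complex $H_\ast(\mathrm{pt})\to H_\ast(S^1)$. It therefore contributes one generator, in degree zero. In the smooth case the same holds integrally. ∎

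Call a homology class *spherical* if it lies in the Hurewicz image. For a prime $\ell$ let $V_\ell\subset H_0(\Theta;\mathbb F_\ell)$ be the image of $\pi_0\Theta$.

**1.1.2 Lemma.** *We have $s(P)=\min_\ell\dim V_\ell$. If $\ell>(n+1)/2$, then $\dim V_\ell=r(P)$. After inverting the remaining primes, $\mathbb S^{r(P)}$ is a retract of $\Theta$.*

**Proof.** Put $s=\min\dim V_\ell$. Clearly $s(P)\le s$. By the theory of elementary divisors, the spherical classes contain a direct summand of $H_0\Theta$ of rank $s$. Realise it by a map $\mathbb S^s\to\Theta$. Since $\Theta$ has dimension $\le0$, Hopf's theorem realises a projection onto this summand by a map $\Theta\to\mathbb S^s$. The composite is an equivalence.

The base points of the tori give $\Theta=\mathbb S\vee\tilde\Theta$, where $\tilde\Theta$ has cells in dimensions $\ge1-n$. The Atiyah–Hirzebruch differentials on $H_0\tilde\Theta$ land in subquotients of $H_{-i-1}(\tilde\Theta;\pi_i\mathbb S)$ with $i>0$. Now $\pi_i\mathbb S$ has no $\ell$-torsion for $i<2\ell-3$. So these groups vanish at $\ell$ when $2\ell-2\ge n$. The first argument, localised, gives the last assertion. ∎

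### 1.2 Spherical classes

Let $\pi^\ast(T)$ be the unreduced stable cohomotopy ring of $T$. An element $u\in N=\operatorname{Hom}(M,\mathbb Z)$ is a map $T\to S^1$, and so defines $[u]\in\pi^1(T)$. We have $[au]=a[u]$ and $[u]^2=0$. The square-free monomials in the classes of a basis of $N$ form a basis of $\pi^\ast(T)$ over $\pi_\ast\mathbb S$.

The invariant framing gives a duality isomorphism $\pi^1(T)\cong\pi_{n-1}\mathbb S[T]$. For primitive $u$, the image of $\pi_{n-1}\mathbb S[\ker u]$ corresponds to $[u]\pi^0(T)$. The element $[u]\theta$ comes from a class whose Hurewicz image is $\deg\theta$ times the fundamental class of the subtorus $\ker u$.

**1.2.1 Lemma.** *If $w=\sum a_iu_i$ in $N$, then $[w]=\sum[u_i]\theta_i$ with $\theta_i\in\pi^0(T)$ of degree $a_i$.*

**Proof.** Restricting to the two axes of $S^1\times S^1$ shows that there is a universal $\eta'\in\pi_1\mathbb S$ with $[u+v]=[u]+[v](1+\eta'[u])$. Apply this repeatedly. ∎

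**1.2.2 Proposition.** *Let $f$ be the number of facets of $P$. The group $H_0\Theta^{\ge n-1}$ has rank $f-n+1$ and consists of spherical classes. Every element of $MW_0$ or $MW_1$ is the leading term of a spherical class. Consequently $s(P)=r(P)$ for $n\le3$, and for $n\ge3$*
$$s(P)\ge f-n+2+\operatorname{rank}MW_1\ge4 .$$

**Proof.** Let $u_1,\dots,u_f$ be the primitive inner normals, and put $T_i=\ker u_i$. Then
$$\Theta^{\ge n-1}\simeq\Sigma^{1-n}\operatorname{fib}\Big(\bigvee\mathbb S[T_i]\to\mathbb S[T]\Big).$$
Its $H_0$ contains $H_nT=\mathbb Z$, which is spherical. The quotient is the group of relations $\sum a_iu_i=0$. Lemma 1.2.1 with $w=0$ lifts each relation to homotopy.

The summand $\mathbb S$ of $\Theta$ accounts for $MW_0=\mathbb Z$. The leading term $\pi_0\tilde\Theta\to MW_1=H^1(P;M_F)$ is induced by the counits $\Sigma^\infty T_F\to\Sigma HM_F$. These have natural sections after applying $\Omega^\infty$, so the map is onto. The filtration of $H_0\Theta$ has free quotients, so the classes found span a direct summand. ∎

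Steenrod squares will always act on homology, as the duals of the usual operations. They obey the Cartan formula and annihilate spherical classes.

**1.2.3 Proposition.** *If $n=4$, then $s(P)\ge5$.*

**Proof.** By Proposition 1.2.2 we may assume that $P$ is a simplex. It suffices to show that each $z\in H_0\Theta^{\ge2}$ has the same leading term as a spherical class. Put $\Xi=\Theta^{\ge2}/\Theta^{\ge4}$, with connecting map $\delta\colon\Xi\to\Sigma^{-3}\mathbb S[T]$.

*Step 1: a smaller lattice.* Let $L\subset M$ be spanned by the edge vectors. Choose a basis $e_i$ of $L$ such that the $e_i/d_i$ form a basis of $M$, with $d_1\mid d_2\mid d_3\mid d_4$. Let $M'\subset M$ have basis $e_1/d_1,\ e_2/d_2,\ e_3/d_2,\ e_4/d_2$. A prime will indicate objects formed with $M'$.

The group $MW_2\otimes\mathbb Q$ is one-dimensional by Lemma 1.1.1. It is spanned by the area weight, whose components generate $\bigwedge^2L$. Hence $c$ times this weight lies in $MW_2$ exactly when $cd_1d_2\in\mathbb Z$. The same holds for $MW_2'$. We can therefore choose $z'\in H_0\Xi'$ whose leading term maps to that of $z$.

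*Step 2: $z'$ is spherical.* The summand of $\Xi'$ formed from the reduced spectra $\Sigma^\infty T'_F$ contains $z'$ and has cells in dimensions $0,-1,-2$. The only obstruction is thus $Sq^2z'$, an element of
$$\operatorname{coker}\big(C^2(P;M'_F/2)\to C^3(P;M'_F/2)\big).$$
It is killed by $\delta$, because Steenrod squares vanish on tori. So it lies in $H^3(P;M'_F/2)$. We show that this group is zero by proving $H^q(P;M'_F)_{(2)}=0$ for $q\ge3$.

Let $L_F$ be spanned by the edges of $F$. The sequence $0\to L_F\to\mathbb Z^{\operatorname{vert}F}\to\mathbb Z\to0$ gives $H^q(P;L_F)=0$ for $q\ge2$. Let $G$ be the cyclic group $(d_2^{-1}L/M')_{(2)}$, and let $G_F$ be the image of $d_2^{-1}L_F$ in $G$. For $q\ge3$ we get
$$H^q(P;M'_F)_{(2)}\cong H^{q-1}(P;G_F)\cong H^{q-2}(P;G/G_F).$$
Filter $G/G_F$ by powers of $2$. Each non-zero quotient is the constant system $\mathbb Z/2$ on a subcomplex $\{F: G_F\subset2^iG\}$. Such a subcomplex is a disjoint union of simplices, so it has no higher cohomology.

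*Step 3: extension over the top face.* Choose $\xi'\in\pi_0\Xi'$ lifting $z'$. By adding classes from the facets we can change $\delta\xi'$ by any element of $\sum[u'_i]\pi^0(T')$, without changing the leading term.

Since $d_2^{-1}L/M'$ is cyclic, so is $N'/\sum\mathbb Zu_i'$. Let the primitive vector $v'$ generate it. By Lemma 1.2.1, the quotient of $\pi^\ast(T')$ by the ideal of the $[u_i']$ is spanned over $\pi_\ast\mathbb S$ by $1$ and $[v']$. In degree one it is thus generated by $[v']\theta$, for any $\theta\in\pi^0(T')$ with $\deg\theta=1$. We may therefore make $\delta\xi'$ a multiple of the image of any prescribed lift $\beta\in\pi_3\mathbb S[\ker v']$ of the fundamental class.

The map $T'\to T$ restricts to an isogeny from $\ker v'$ onto a subtorus $\ker v$, with $v$ primitive. In suitable coordinates this is a product of three self-maps of $S^1$. Take for $\beta$ the product of the three inclusions $S^1\to\mathbb S[S^1]=\mathbb S\vee S^1$. It maps to a multiple of the corresponding class for $\ker v$. So the image $\xi\in\pi_0\Xi$ of $\xi'$ satisfies $\delta\xi=c[v]\theta$ with $c\in\mathbb Z$ and $\deg\theta=1$.

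In homology $\xi$ differs from $z$ by facet classes, and $\delta z=0$. Hence $cv\in\sum\mathbb Zu_i$. Lemma 1.2.1 now gives $\delta\xi\in\sum[u_i]\pi^0(T)$. After a correction by facet classes, $\xi$ lifts to $\pi_0\Theta^{\ge2}$. ∎

### 1.3 Twisting

**1.3.1 Construction.** For any face $F$, including $\emptyset$, let $\hat M_F$ be the group of lattice points in the linear span of $F\times\{1\}\subset\mathbb R^{n+1}$. It acts on the set $\mathbb Z$ by adding the last coordinate. Let $\hat T_F$ be the homotopy quotient, so that $\hat T_\emptyset=\mathbb Z$.

For $F\ne\emptyset$ there is a natural equivalence $\hat T_F\simeq BM_F$. It sends $j$ to the $M_F$-torsor of elements of $\hat M_F$ with last coordinate $j$. Translation of $\mathbb Z$ thus makes $\Theta_P$ a module over $\Lambda=\mathbb S[y^{\pm1}]$, and the empty face gives a module map $\Lambda\to\Theta_P$.

Put $t=y-1$. A lattice point $m\in F$ gives a homotopy from the identity to $y$ on $\hat T_F$. The homotopies for $m$ and $m'$ differ by the loop $m-m'$. In particular $t$ raises the filtration of $H_\ast\Theta$ and is nilpotent on it. Replacing $P$ by $2P$ leaves $\Theta$ unchanged and replaces $y$ by $y^2$.

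**1.3.2 Lemma.** *Let $W_\ell\subset V_\ell$ be spanned by the images of the $y^j\in\pi_0\Lambda$. If $W_\ell=V_\ell$, then $\dim V_\ell=n+1$.*

**Proof.** The module $W_\ell$ is cyclic over $\mathbb F_\ell[t]$, and so is each of its submodules. By Proposition 1.2.2 it contains $I=(H_0\Theta^{\ge n-1})/\ell$, which has dimension $f-n+1$ and is killed by $t^2$. Hence $P$ is a simplex and $tI\ne0$.

Write $P=\{x:u_i(x)\ge b_i\}$, and let $\sum q_iu_i=0$ be the primitive relation. Then $H_0\Theta^{\ge n-1}$ is generated by $[T]$ and a relative class $c$ with boundary $(q_i[T_i])_i$. Choose a vertex $m_i$ of the $i$th facet and use it to deform $y$ to the identity on that facet. Compared with a fixed such homotopy on $\hat T_P$, given by a vertex $m$, this sweeps $T_i$ over $T$ with degree $u_i(m_i-m)$. Therefore
$$tc=\pm e[T],\qquad e=-\sum q_ib_i .$$
So $\ell\nmid e$. The barycentric coordinates of $x$ are $q_i(u_i(x)-b_i)/e$. It follows that the edge lattice has index prime to $\ell$ in $M$. Thus $\mathbb S^{n+1}\simeq\Theta_{\Delta^n}\to\Theta_P$ is an isomorphism on mod $\ell$ homology. ∎

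### 1.4 Joins and a Steenrod square

In this subsection a point counts as a polytope. The *join* $P\ast Q$ is the lattice polytope whose cone is the product of the cones over $P\times\{1\}$ and $Q\times\{1\}$, graded by the sum of the two heights. Its faces are the $F\ast G$, where either factor may be empty, and $\hat M_{F\ast G}=\hat M_F\oplus\hat M_G$.

Let $\Phi_P$ be the fibre of $\Lambda\to\Theta_P$. This is the total fibre of the diagram
$$F\mapsto\mathbb S[\hat T_F]=\Lambda\wedge_{\mathbb S[\hat M_F]}\mathbb S .$$
Total fibres over a product of posets can be computed one factor at a time. Hence
$$\Phi_{P\ast Q}\simeq\Phi_P\wedge_\Lambda\Phi_Q ,$$
compatibly with the maps to $\Lambda$. For a point, $\Phi\to\Lambda$ is $t\colon\Lambda\to\Lambda$. For the standard simplex $\Delta^n$ it is therefore $t^{n+1}\colon\Lambda\to\Lambda$.

Put $\mathcal R=\mathbb Z_{(2)}[[t]]$. The module $\Phi_P$ is built from finitely many free $\Lambda$-cells of dimension $\le0$. After extending scalars, its chains form a finite complex $C=C(P)$ of free $\mathcal R$-modules in degrees $\le0$, with a map $\varepsilon\colon C\to\mathcal R$. The cone of $\varepsilon$ computes $H_\ast(\Theta_P)_{(2)}$. We fix bases, and use tensor products of complexes for joins.

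From now on $P$ is an $n$-simplex. The inclusion of the lattice spanned by the vertices gives a rational equivalence $\Lambda\simeq\Phi_{\Delta^n}\to\Phi_P$. Let the cycle $\omega_P\in C_0$ be the image of $1$, and let $J_P\subset\mathcal R$ be the ideal generated by its coordinates. Then
$$\varepsilon(\omega_P)=t^{n+1},\qquad\omega_{P\ast Q}=\omega_P\otimes\omega_Q,\qquad J_{P\ast Q}=J_PJ_Q .$$
We regard $H(P)=H_0(\Theta_P)_{(2)}$ as a lattice in $\mathbb Q[t]/t^{n+1}$.

**1.4.1 Lemma.** *An element $g\in\mathbb Q[t]/t^{n+1}$ lies in $H(P)$ if and only if $g\omega_P$ is $2$-integral modulo $t^{n+1}$. Thus $H(P)$ and $J_P/t^{n+1}$ are dual lattices for the pairing "coefficient of $t^n$ in the product".*

**Proof.** Put $\mathcal Q=\mathcal R[t^{-1}]/\mathcal R$. Since $t$ is nilpotent on $H_\ast\Theta$,
$$H(P)\cong H_1(\operatorname{cone}(\varepsilon)\otimes\mathcal Q)=\{x\in C_0\otimes\mathcal Q: dx=0,\ \varepsilon x=0\}.$$
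Rationally $C$ is equivalent to the free module on $\omega_P$. So the rational solutions are the elements $x=g\,t^{-n-1}\omega_P$. ∎

Say that $P$ has *slopes* $0\le a_1\le\dots\le a_n$ if the elements $t^p/2^{a_1+\dots+a_p}$, for $0\le p\le n$, form a basis of $H(P)$. By the lemma this means $J_P=\prod_i(2^{a_i},t)$.

**1.4.2 Lemma.** *If $P$ and $Q$ have slopes, then the slopes of $P\ast Q$ are those of $P$, those of $Q$, and one further $0$. If at most one slope of $P$ is zero, then $2P$ has slopes $a_i+1$.*

**Proof.** The first claim follows from $J_{P\ast Q}=J_PJ_Q$. For $2P$ the variable is $t'=2t+t^2$. With $b_p=a_1+\dots+a_p$,
$$t'^{\,p}/2^{b_p+p}=\sum_i\binom pi\,t^{p+i}/2^{b_p+i}.$$
Since $b_{p+i}\ge b_p+i$ for $p\ge1$, this is a unitriangular change of basis. ∎

Put $\mathcal H_\ast(P)=H_\ast(\Phi_P\wedge_\Lambda\mathbb S;\mathbb F_2)=H_\ast(C/(2,t))$. It takes joins to tensor products, and it carries Steenrod squares satisfying the Cartan formula. It also carries the $t$-Bockstein $\partial$, defined by $\partial x=t^{-1}d\tilde x$ for a lift $\tilde x\in C/2$. This is a derivation for joins. Define
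$$o\colon H(P)\to H_{-1}(C)\to\mathcal H_{-1}(P)\xrightarrow{Sq^2}\mathcal H_{-3}(P).$$
Since $H_{-3}\Phi_P\cong H_{-2}\Theta_P$ with any coefficients, $o(z)=0$ exactly when $Sq^2z\in t\,H_{-2}(\Theta_P;\mathbb F_2)$. In particular $o$ kills spherical classes, so
$$s(P)\le n+1-\dim\operatorname{im}o .\tag{$\ast$}$$

Expand $\omega_P=\sum\omega_it^i$ in the chosen basis, and let $\nu$ be the $2$-adic valuation. For an integer $a\ge1$ put
$$c=\min_i\big(\nu(\omega_i)+ai\big),\qquad Z_a^P(u)=\sum_iZ_{a,i}u^i=2^{-c}\omega_P|_{t=2^au}\bmod2 .$$
Then $Z_a^P\neq0$, and hence $Z_a^{P\ast Q}=Z_a^P\otimes Z_a^Q$. As $1/2\notin H(P)$, Lemma 1.4.1 gives $c\le an$. So $Z_a^P$ has degree at most $n$.

**1.4.3 Lemma.** *For $0\le i\le n$ we have $Z_{a,i}\in\mathcal H_0(P)$ and $z_{a,i}:=2^{ai-c}t^{n-i}\in H(P)$. Moreover, $o(z_{a,i})$ is the coefficient of $u^i$ in $O_a^P:=Sq^2\partial Z_a^P$.*

**Proof.** The polar part of $z_{a,i}t^{-n-1}\omega_P$ is
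$$\sum_{j\le i}2^{a(i-j)}\,(2^{aj-c}\omega_j)\,t^{j-i-1}.$$
This is integral, so it is the cycle in $C_0\otimes\mathcal Q$ that represents $z_{a,i}$. Modulo $2$ it equals $t^{-1}Z_{a,i}$. Up to sign, the map $H(P)\to H_{-1}(C)$ applies $d$ to a lift of this cycle to $C_0[t^{-1}]$. So $z_{a,i}$ maps to $\partial Z_{a,i}$ in $\mathcal H_{-1}(P)$. ∎

**1.4.4 Theorem.** *Let $P_j$ be the join of $j\ge2$ copies of $[0,2]$, a simplex of dimension $2j-1$. Then $s(P_j)=j+2$. For every $n\ge5$ there is a lattice $n$-simplex with $s(P)\le n$.*

**Proof.** For $[0,2]$ the homology of $\Theta$ is concentrated in degree zero, with basis $1$ and $\gamma=t/2$. A free $\mathcal R$-resolution is given by the two relations $e_0\mapsto t\gamma$ and $e_1\mapsto t\cdot1-2\gamma$. We may thus take
$$C_0=\langle e_0,e_1\rangle,\quad C_{-1}=\langle\gamma\rangle,\quad de_0=t\gamma,\quad de_1=-2\gamma,\quad\omega=2e_0+te_1 .$$
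For $Z=Z_1^{[0,2]}=e_0+ue_1$ we find $\partial Z=\gamma$ and $Sq^1Z=u\gamma$. All other squares of $Z$ and $\gamma$ vanish for degree reasons. The Leibniz and Cartan formulae give
$$O_1^{P_j}=Sq^2\partial(Z^{\otimes j})=3u^2\sum_{|A|=3}\gamma^{\otimes A}\otimes Z^{\otimes(\{1,\dots,j\}\setminus A)}.$$
The coefficients of $u^2,\dots,u^{j-1}$ are non-zero and involve different numbers of factors $e_1$. They are therefore independent, and $(\ast)$ gives $s(P_j)\le j+2$.

The slopes of $P_j$ are $j-1$ zeros and $j$ ones. The first $j$ basis elements of $H(P_j)$ are $1,t,\dots,t^{j-1}$, which are spherical. The last two are spherical at $2$ by Proposition 1.2.2. For odd $\ell$ we have $\dim V_\ell=2j$, because the edge lattice has index $2^j$. So equality holds.

Joining with a point does not change $\Phi$ or $\omega$. Iterated pyramids over $P_3$ therefore have $o\ne0$. ∎

**1.4.5 Theorem.** *For every $n\ge2$ there is a lattice $n$-simplex with $s(P)\le7\log_2n$.*

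**Proof.** *Step 1: $O_a\ne0$ for the simplex $2^{a-1}P_3$.* Let $t$ be the variable for $P_3$ and put $\tau=t/2$. The lattice $H(P_3)$ has basis $1,2\tau,4\tau^2,4\tau^3,4\tau^4,4\tau^5$. The preceding proof shows that
$$Sq^2(4\tau^3)\notin t\,H_{-2}(\Theta;\mathbb F_2).$$
The variable for $2^{a-1}P_3$ is $t'=(1+2\tau)^{2^{a-1}}-1$. By induction on $a$, it equals $2^a\tau'$ with $\tau'\in\tau+\tau^2\mathbb Z[\tau]$. So all $4\tau'^{\,p}$ lie in the lattice, while $2\tau'^{\,5}$ does not.

By Lemma 1.4.1, $\nu(\omega_i)\ge a(5-i)-2$ for $i\le5$, with equality for $i=0$. Thus $c=5a-2$ and $z_{a,i}=4\tau'^{\,5-i}$. The span of these classes contains $4\tau^3$. Since $t$ divides $t'$, the map $o$ for $2^{a-1}P_3$ is non-zero on $4\tau^3$. Lemma 1.4.3 gives $O_a\ne0$.

Put $D=\lfloor\log_2n\rfloor$ and $U=P_3\ast2P_3\ast\dots\ast2^{D-1}P_3$. This simplex has $6D$ vertices. For any join, the component of $O_a^{P\ast Q}$ in $\mathcal H_0(P)\otimes\mathcal H_{-3}(Q)$ is $Z_a^P\otimes O_a^Q$. Hence $O_a^U\ne0$ for $1\le a\le D$.

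*Step 2: simplices with few zero slopes.* Let $Q_0$ be a point and $Q_{i+1}=2(Q_i\ast Q_i)$. Then $Q_i$ has $2^i$ vertices, and by Lemma 1.4.2 all its slopes lie in $[1,i]$.

If $n+1\le6D$, any $n$-simplex satisfies the bound. Otherwise write $n+1-6D$ as a sum of $e\le D+1$ distinct powers $2^i$ with $i\le D$. Let $Q$ be the join of the corresponding $Q_i$. It has $d=n+1-6D-e$ positive slopes, all at most $D$. Thus
$$J_Q=(2^{c_i}t^i:0\le i\le d),\qquad c_0>\dots>c_d=0,$$
where the sequence $c_i$ is convex and its successive differences have size at most $D$.

The vectors $\bar\omega_i=2^{-c_i}\omega_i\bmod2$, for $0\le i\le d$, are independent. Indeed, write $2^{c_i}t^i=\lambda(\omega_Q)$ for an $\mathcal R$-linear form $\lambda$ with constant term $\lambda_0$. Comparing coefficients of $t^j$ gives $\lambda_0(\bar\omega_j)=\delta_{ij}$.

Moreover $Z_a^Q=\sum\bar\omega_iu^i$, summed over those $i$ that minimise $c_i+ai$. Each $i\in[0,d]$ occurs for some $a\in[1,D]$.

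*Step 3.* Take $P=Q\ast U$. Given $i$, choose such an $a$, and let $w_au^b$ be the lowest term of $O_a^U$. The coefficient of $u^{i+b}$ in $Z_a^Q\otimes O_a^U$ is $\bar\omega_i\otimes w_a$ plus terms involving $\bar\omega_j$ with $j<i$. These $d+1$ elements are independent. Each is the component in $\mathcal H_0(Q)\otimes\mathcal H_{-3}(U)$ of an element of $\operatorname{im}o$. By $(\ast)$,
$$s(P)\le n-d=6D+e-1\le7D .\qquad∎$$

## 2 Cyclic Bar Constructions

### 2.1 Weights

For a submonoid $S\subset M$, the $\mathbb T$-space $B^{\rm cy}(S)$ is the realisation of the cyclic set $[q]\mapsto S^{q+1}$. The subspace $B^{\rm cy}(S)[m]$ is formed by the tuples with sum $m$. Thus $B^{\rm cy}(S_F)[0]\simeq T_F$ and $B_0\simeq\Theta_P$. For $m\in M_F$, the space $B^{\rm cy}(M_F)[m]$ is equivalent to $T_F$, with $\mathbb T$ acting by translation along the loop $m$.

**2.1.1 Lemma.** *Each $B_m$ is $(-n)$-connective, and the connectivity of $B_m$ tends to infinity with $|m|$.*

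**Proof.** The first claim follows from §1.1. The homology of $B^{\rm cy}(S_F)$ is the Hochschild homology of $\mathbb Z[S_F]$. The modules $HH_p(\mathbb Z[S_F])$ form a coherent sheaf $\mathcal{HH}_p$ on the projective $\mathbb Z$-scheme $X_P$. The spectral sequence of §1.1 becomes
$$H^q(X_P;\mathcal{HH}_p)\Rightarrow\bigoplus_mH_{p-q}(B_m),\qquad0\le q\le n .$$
So the abutment is finitely generated in each degree. In a given degree only finitely many $B_m$ have homology. ∎

### 2.2 A criterion for smoothness

**2.2.1 Proposition.** *If $X_P$ is smooth, then $B_m\simeq0$ for all $m\ne0$. If $X_P$ is singular, then $(B_m)_{h\mathbb T}$ is rationally non-trivial for infinitely many $m$.*

**Proof.** In the smooth case $\mathcal{HH}_p=\Omega^p$. Iterated Poincaré residues give an $M$-graded resolution of $\Omega^p$ with terms
$$\bigoplus_{\operatorname{codim}F=i}{\textstyle\bigwedge^{p-i}}M_F\otimes\mathcal O_{X_F}.$$
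Exactness can be checked on charts, where it reduces to the affine line. Each $\mathcal O_{X_F}$ has cohomology $\mathbb Z$, in weight zero [H1, Theorem 2.5.3]. This proves the first claim.

For the second we compute rational Euler characteristics. Let $\phi$ be Euler's totient function. For a formal series $g=\sum_{m\ne0}g_mz^m$ put
$$\mathcal P(g)=\sum_{j\ge1}\frac{\phi(j)}j\,g(z^j).$$
Note that $\mathcal P(\log(1-z^m))=-z^m/(1-z^m)$.

For a vertex $v$ let $H_v=\sum_{m\in S_v}z^m$. In non-zero weights, the rational homology of $B^{\rm cy}(S_v)_{h\mathbb T}$ is computed by the reduced Connes complex of $\mathbb Q[S_v]$. This is finite-dimensional in each weight. Its suspension is $\bigoplus_{i\ge1}(W^{\otimes i})_{C_i}$, where $W$ is the augmentation ideal placed in degree one. An element of order $j$ in $C_i$ has graded supertrace $(1-H_v(z^j))^{i/j}$. Averaging and summing gives the Euler series $\mathcal P(\log H_v)$. This is Igusa's formula [I].

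For $\dim F>0$ write $S_F=M_F\times\bar S$, where $\bar S$ has no units. If $m$ has non-zero image $\bar m$ in $\bar S$, then $B^{\rm cy}(S_F)[m]_{h\mathbb T}$ fibres over $B^{\rm cy}(\bar S)[\bar m]_{h\mathbb T}$ with fibre $T_F$ and trivial monodromy. Its Euler characteristic is zero. If $0\ne m\in M_F$, the space is $B(M_F/\mathbb Zm)$. This has Euler characteristic $1$ if $F$ is an edge, and $0$ otherwise.

Put $h_v=H_v\prod_w(1-z^w)$, where $w$ runs over the primitive edge directions at $v$. By the Hilbert–Serre theorem, $h_v\in\mathbb Z[S_v]$ is a polynomial with constant term $1$. The alternating sum over all faces gives
$$\sum_{m\ne0}\chi_mz^m=\mathcal P(g),\qquad\chi_m=\chi\big((B_m)_{h\mathbb T}\big),\qquad g=\sum_v\log h_v .$$
Here $\log h_v$ is expanded in the cone at $v$.

Choose an injective homomorphism $\lambda\colon M\to\mathbb R$, and define the derivation $\theta z^m=\lambda(m)z^m$. Arbitrary formal series form a module over Laurent polynomials. For $h=\prod_vh_v$ we therefore have
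$$h\cdot\theta g=\theta h .\tag{$\ast\ast$}$$

Suppose only finitely many $\chi_m$ are non-zero. For primitive $m$ put $\alpha_j=j\chi_{jm}$ and $\gamma_j=jg_{jm}$. Then $\alpha$ is the Dirichlet convolution of $\phi$ and $\gamma$. Inverting gives
$$\gamma_j=\sum_{d\mid j}\alpha_d\prod_{p\mid(j/d)}(1-p),$$
where $p$ runs over primes. So $g$ is supported on finitely many rays, and the $\gamma_j$ are integers of size $O(j)$.

Distinct rays diverge, so $(\ast\ast)$ shows that $h\sum_j\gamma_jz^{jm}$ has finite support. Hence $\sum\gamma_jx^j$ is a rational function. By the theorems of Fatou and Kronecker its poles are roots of unity. Thus $\gamma_j$ is eventually a quasi-polynomial, of period $b$ say.

Assume $\alpha\ne0$, and let $d$ be minimal with $\alpha_d\ne0$. For every large prime $p\equiv1\pmod b$ and every $i\ge1$ we have $\gamma_{dp^i}=(1-p)\alpha_d$. The polynomial belonging to the class of $d$ modulo $b$ is then constant with value $(1-p)\alpha_d$. This cannot hold for two different primes $p$.

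Thus $g=0$, and $h$ is constant by $(\ast\ast)$. Each $h_v$ is then a unit of $\mathbb Q[M]$, hence a monomial, hence equal to $1$. This says that each $S_v$ is free on the edge directions, so $X_P$ is smooth. ∎

### 2.3 Topological cyclic homology

We use the following facts from Nikolaus and Scholze [NS, §§I.4, II.4, IV.3]. For a bounded below cyclotomic spectrum $Y$,
$$TC(Y)=\operatorname{fib}\Big((\mathrm{can}_p-\varphi_p)_p\colon Y^{h\mathbb T}\to\prod_p(Y^{tC_p})^{h\mathbb T}\Big).$$
The target is the profinite completion of $Y^{t\mathbb T}$, and the fibre of $Y^{h\mathbb T}\to Y^{t\mathbb T}$ is $\Sigma Y_{h\mathbb T}$.

For a ring spectrum $R$ we have $THH(R[S])\simeq THH(R)\wedge\mathbb S[B^{\rm cy}(S)]$. On the second factor $\varphi_p$ is induced by the diagonal map $\Delta_p$ of [BHM]. The maps $\Delta_j\colon B^{\rm cy}(S)\cong B^{\rm cy}(S)^{C_j}$ are natural in $S$, multiply weights by $j$, and satisfy $\Delta_i\Delta_j=\Delta_{ij}$. In particular $B_{\ge c}=\bigvee_{|m|\ge c}B_m$ is a cyclotomic spectrum for each $c\ge1$.

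**2.3.1 Proposition.** *Let $R$ be a connective ring spectrum.*

1. *The spectra $TC(THH(R)\wedge B_{\ge c})$ form a filtration with layers $\bigvee_{|m|=c}\Sigma(THH(R)\wedge B_m)_{h\mathbb T}$. Their connectivity tends to infinity with $c$.*
2. *For $R=\mathbb S$ the filtration splits: $TC(B_{\ge1})\simeq\bigvee_{m\ne0}\Sigma(B_m)_{h\mathbb T}$.*

**Proof.** (1) Put $Y_m=THH(R)\wedge B_m$. By Lemma 2.1.1, the wedges of the $Y_m$ and of their homotopy orbits are also products. The spectrum in question is thus the fibre of a map
$$\prod_{|m|\ge c}Y_m^{h\mathbb T}\to\prod_{|m|\ge c}\ \prod_p(Y_m^{tC_p})^{h\mathbb T}.$$
Here $\mathrm{can}_p$ preserves $m$ and $\varphi_p$ sends $m$ to $pm$. So the filtration is complete, and its layers are the fibres of $(\mathrm{can}_p)_p$.

It remains to see that $Y_m^{t\mathbb T}$ is profinitely complete. A homomorphism $M\to\mathbb Z$ sending $m$ to $d>0$ gives an equivariant map
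$$B^{\rm cy}(S_F)[m]\to B^{\rm cy}(\mathbb Z)[d]\simeq\mathbb T/C_d .$$
Hence $Y_m$ is a finite limit of spectra induced from connective $C_d$-spectra $Y'$. The $\mathbb T$-Tate construction of such an induced spectrum is a shift of $Y'^{\,tC_d}=\lim_i(\tau_{\le i}Y')^{tC_d}$ [NS, Lemma I.2.6]. Each term of this limit is annihilated by a power of $d$, which proves completeness. The argument also shows that $(H\mathbb Q\wedge Y_m)^{t\mathbb T}\simeq0$.

(2) The maps $\Delta_j$ induce $\Psi_j\colon B_m^{h\mathbb T}\to B_{jm}^{h\mathbb T}$ with $\Psi_i\Psi_j\simeq\Psi_{ij}$ and $\varphi_p\simeq\mathrm{can}_p\Psi_p$. If $p\nmid j$, then $\mathrm{can}_p\Psi_j$ factors through $\mathrm{can}_p$. The factorisation is given by the interchange map $(B_{jm}^{hC_j})^{tC_p}\to(B_{jm}^{tC_p})^{hC_j}$.

Let $\mathrm{Nm}\colon\Sigma(B_m)_{h\mathbb T}\to B_m^{h\mathbb T}$ be the norm, and consider
$$(\Psi_j\mathrm{Nm})_{j\ge1}\colon\Sigma(B_m)_{h\mathbb T}\to\prod_{j\ge1}B_{jm}^{h\mathbb T}.$$
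Compose it with $\mathrm{can}_p-\varphi_p$. The component in weight $jm$ is $\mathrm{can}_p(\Psi_j-\Psi_p\Psi_{j/p})\mathrm{Nm}$ if $p\mid j$, and $\mathrm{can}_p\Psi_j\mathrm{Nm}$ otherwise. Both are null.

Choose null-homotopies, using for $j=1$ the one from the norm sequence. They lift our map to $TC(B_{\ge|m|})$, and the lift projects to the inclusion of $\Sigma(B_m)_{h\mathbb T}$ into its layer. The sum of all these lifts is an equivalence on layers. By the connectivity statement in (1), it is an equivalence. ∎

## 3 Algebraic K-Theory

### 3.1 From non-linear sheaves to perfect modules

Let $\mathbb K$ denote non-connective K-theory, so that $\mathbf A=\mathbb K(\mathbb S)$. The functor $\mathbb K$ and the cyclotomic trace are lax symmetric monoidal [BGT2]. Thus all K-theory spectra are $\mathbf A$-modules, and exact functors induce module maps.

A *localising invariant* is a spectrum-valued functor $E$ on small idempotent complete stable ∞-categories that takes exact sequences to fibre sequences. We evaluate it on rings and schemes through their perfect modules. For a connective ring spectrum $R$ put
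$$E(X_{P,R})=\lim_FE(R[S_F]).$$
Localising invariants satisfy Zariski descent on quasi-compact quasi-separated spectral schemes [CMNN, Appendix A]. So for commutative $R$ this is the value of $E$ on the scheme glued from the $\operatorname{Spec}R[S_F]$.

**3.1.1 Proposition.** *There is an equivalence of infinite loop spaces $K^{\rm nl}(X_P)\simeq\Omega^\infty\mathbb K(X_{P,\mathbb S})$.*

**Proof.** Diagrams of pointed $S_F$-spaces form a model category with objectwise cofibrations and weak equivalences [H1, proof of Lemma 3.2.1]. By definition, $K^{\rm nl}$ is the Waldhausen K-theory of those cofibrant diagrams $Y$ that are homotopy finite and have weak equivalences $Y^F\wedge_{S_F}(S_G)_+\to Y^G$ for $F\subset G$. Homotopy finiteness can be tested objectwise [H1, Remark 3.1.2].

The associated ∞-category is therefore $\lim_F\mathcal C_F$. Here $\mathcal C_F$ is the ∞-category of finite pointed $S_F$-spaces, and the transition functors are induction. It has the same K-theory [BGT1, §7.2].

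Inverting the suspension functor does not change K-theory [W, Proposition 1.6.2]. As a filtered colimit, this operation commutes with the finite limit over $F$. It turns $\mathcal C_F$ into the category of finite cell $\mathbb S[S_F]$-modules.

By Gubeladze's theorem [G1], finitely generated projective modules over the normal affine monoid ring $\mathbb Z[S_F]$ are free. So there is no finiteness obstruction, and every perfect $\mathbb S[S_F]$-module is finite. We obtain $\lim_F\operatorname{Perf}(\mathbb S[S_F])=\operatorname{Perf}(X_{P,\mathbb S})$. This category is idempotent complete, so its K-theory space is $\Omega^\infty\mathbb K(X_{P,\mathbb S})$. ∎

### 3.2 Assembly

The units $M_F$ act on the induction functor $\operatorname{Perf}(R)\to\operatorname{Perf}(R[S_F])$. This gives natural maps $E(R)\wedge\mathbb S[T_F]\to E(R[S_F])$. Their limit is the *assembly map*
$$\alpha_E\colon E(R)\wedge\Theta_P\to E(X_{P,R}).$$
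A compatible family of $M_F$-torsors defines both a class in $\pi_0\Theta_P$ and a line bundle. On such a class, $\alpha_E$ is induced by tensoring with the line bundle. The class $y^j$ corresponds to $\mathcal O(j)$. So the splitting map of [H1] is the restriction of $\alpha_{\mathbb K}$ to $1,y^{-1},\dots,y^{-k}$.

Call $E$ *truncating* if $E(A)\simeq E(\pi_0A)$ for all connective ring spectra $A$. We use two theorems.

- The fibre of the cyclotomic trace $\mathbb K\to TC$ is truncating ([DGM]; see [LT, §3] for this form).
- Truncating invariants are nil-invariant and take abstract blow-up squares of noetherian schemes to pullback squares [LT, Appendix A]. This includes coverings by two closed subschemes.

**3.2.1 Proposition.** *If $E$ is truncating, then $\alpha_E$ is an equivalence.*

**Proof.** The invariant $E(\operatorname{Perf}(R)\otimes-)$ is again truncating. We may thus assume $R=\mathbb S$, and then $R=\mathbb Z$. We induct on $n$; the case $n=0$ is trivial.

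For a subcomplex $Z\subset F(P)_0$, let $X_Z\subset X_P$ be the reduced union of the $X_G$ with $G\in Z$. Its chart at $F\in Z$ is the reduced monoid ring of a pointed monoid. This monoid is obtained from $(S_F)_+$ by collapsing the elements that lie in no $M_G$ with $F\subset G\in Z$. Its units are $M_F$. So there is an assembly map
$$E(\mathbb Z)\wedge\lim_{F\in Z}\mathbb S[T_F]\to E(X_Z),$$
natural in $Z$. Both sides satisfy Mayer–Vietoris for unions of subcomplexes. By induction, the map is an equivalence for the boundary complex $\partial P$.

The cofibre of $\alpha_E$ is therefore the cofibre of
$$E(\mathbb Z)\wedge\Theta_P^{\ge n}\to\operatorname{fib}\big(E(X_P)\to E(X_{\partial P})\big).$$
We claim that neither side changes if $P$ is replaced by a polytope $P'$ with finer normal fan. The map $X_{P'}\to X_P$ is induced by maps of monoids, so it is compatible with assembly. It is proper, and it is an isomorphism over the open torus. The claim for the right side follows from the abstract blow-up square.

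For the left side, $\Theta_P^{\ge n}$ is the fibre of the map from $\mathbb S[T]$ to the limit of the constant diagram $\mathbb S[T]$ over the proper faces. The map from proper faces of $P'$ to proper faces of $P$ is the carrier map of a subdivision of the sphere of directions. It is thus a homotopy equivalence, and the claim follows.

Comparing both $P$ and $[0,1]^n$ with their Minkowski sum, we may assume $P=[0,1]^n$. Then $\Theta_P=(\Theta_{[0,1]})^{\wedge n}$, and $\Theta_{[0,1]}=\Lambda/t^2$ is free on $1$ and $y$. So $\alpha_E$ is the map $E(\mathbb Z)^{2^n}\to E((\mathbb P^1)^n)$ given by the line bundles $\mathcal O(i_1,\dots,i_n)$ with $i_j\in\{0,1\}$. This is an equivalence by the projective bundle formula. ∎

### 3.3 Splitting the assembly map

**3.3.1 Theorem.** *For every connective ring spectrum $R$, the assembly map has an $\mathbf A$-linear retraction, and*
$$\mathbb K(X_{P,R})\simeq\big(\mathbb K(R)\wedge\Theta_P\big)\vee TC\big(THH(R)\wedge B_{\ge1}\big).$$
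*In particular $\mathbb K(R)^{s(P)}$ is a direct summand.*

**Proof.** Let $\mathcal N$ be the cofibre of $\alpha_{\mathbb K}$. By Proposition 3.2.1, the trace identifies $\mathcal N$ with the cofibre of $\alpha_{TC}$. The assembly map for $THH$ is a map of cyclotomic spectra, and it is an equivalence onto the summand of weight zero. Since $TC$ is exact and $\Theta_P$ is finite,
$$\mathcal N\simeq TC(THH(R)\wedge B_{\ge1}).$$

Multiplication by $2$ and by $3$ are commuting endomorphisms of the diagram $F\mapsto S_F$. They make
$$\mathbb K(R)\wedge\Theta_P\to\mathbb K(X_{P,R})\to\mathcal N$$
a cofibre sequence of modules over $\mathbf A[x_2,x_3]=\mathbf A\wedge\mathbb S[\mathbb N^2]$. For such a module $Y$ put
$$\mathcal LY=Y[x_2^{-1}]\times_{Y[(x_2x_3)^{-1}]}Y[x_3^{-1}].$$

On $\mathcal N$ the map $x_c^{\,j}$ factors through $TC(THH(R)\wedge B_{\ge c^j})$. By Proposition 2.3.1, $x_c$ is nilpotent on each homotopy group. Hence $\mathcal LN\simeq0$ for $N=\mathcal N$, and $\mathcal L\alpha_{\mathbb K}$ is an equivalence.

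On $H_p(T_F)$ the element $x_c$ acts as $c^p$. Since $2^p$ and $3^p$ are coprime, $\mathbb S[T_F]\to\mathcal L\,\mathbb S[T_F]$ is a homology isomorphism of bounded below spectra. Thus $\mathbb K(R)\wedge\Theta_P\simeq\mathcal L(\mathbb K(R)\wedge\Theta_P)$. The natural map $\mathbb K(X_{P,R})\to\mathcal L\,\mathbb K(X_{P,R})$ is the required retraction. ∎

### 3.4 Counting the copies of $A(\ast)$

From now on $R=\mathbb S$ and $\mathcal N=TC(B_{\ge1})$.

**3.4.1 Lemma.** *Every $\mathbf A$-linear map $g\colon\tau_{\ge0}\mathcal N\to\mathbf A$ is zero on $\pi_0$.*

**Proof.** The trace gives a map $\mathcal N\to(H\mathbb Q\wedge B_{\ge1})^{h\mathbb T}$, which is linear over $\mathbf A\to H\mathbb Q^{h\mathbb T}$. On the layers of Proposition 2.3.1 it is the norm $\Sigma(B_m)_{h\mathbb T}\to(H\mathbb Q\wedge B_m)^{h\mathbb T}$. This is a rational equivalence, because the Tate construction of $H\mathbb Q\wedge B_m$ vanishes. The connectivity of both filtrations tends to infinity, so the whole map is a rational equivalence.

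The ring $H\mathbb Q^{h\mathbb T}$ has no homotopy in positive degrees. Therefore $\pi_5\mathbf A$ acts trivially on $\pi_\ast\mathcal N\otimes\mathbb Q$. On the other hand, $\pi_5\mathbf A\otimes\mathbb Q\cong K_5(\mathbb Z)\otimes\mathbb Q\cong\mathbb Q$ by theorems of Waldhausen and Borel [Bo]. Choose $\beta\in\pi_5\mathbf A$ of infinite order. For $x\in\pi_0\mathcal N$ the element $g(x)\beta=g(\beta x)$ is torsion. So the integer $g(x)$ is zero. ∎

**3.4.2 Theorem.** *Let $P\subset\mathbb R^n$, $n\ge1$, be a lattice polytope with non-empty interior.*

1. *There is an equivalence of infinite loop spaces*
$$K^{\rm nl}(X_P)\simeq\Omega^\infty\Big((\mathbf A\wedge\Theta_P)\vee\bigvee_{m\ne0}\Sigma(B_m)_{h\mathbb T}\Big).$$
2. *The largest number of copies of $A(\ast)$ that split off is exactly $s(P)$.*
3. *Unless $P$ is a standard simplex, $s(P)\ge k+2$. After inverting the primes $\ell\le(n+1)/2$, one can split off $r(P)\ge n+1$ copies.*
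4. *The inequality $s(P)\ge n+1$ holds for all $P$ of dimension $n$ if and only if $n\le4$. For each $n\ge2$ some lattice $n$-simplex has $s(P)\le7\log_2n$.*
5. *As a module, $K^{\rm nl}(X_P)$ is a finite product of copies of $A(\ast)$ if and only if $X_P$ is smooth. There is then one copy for each vertex.*

**Proof.** (1) Combine Proposition 3.1.1, Theorem 3.3.1 and Proposition 2.3.1(2).

(2) Theorem 3.3.1 provides $s(P)$ copies. Conversely, let $\mathbf A^s$ be a retract of $\tau_{\ge0}(\mathbf A\wedge\Theta_P)\vee\tau_{\ge0}\mathcal N$. By Lemma 3.4.1 the partial composite
$$\mathbf A^s\xrightarrow{\ i\ }\tau_{\ge0}(\mathbf A\wedge\Theta_P)\xrightarrow{\ g\ }\mathbf A^s$$
is the identity on $\pi_0$.

Fix a prime $\ell$. Use the ring map $\mathbf A\to THH(\mathbb S)=\mathbb S$ to compose $g$ with $\mathbf A^s\to(\mathbb S/\ell)^s$. We claim that the composite extends $\mathbf A$-linearly over $\mathbf A\wedge\Theta_P$. The module $\tau_{<0}(\mathbf A\wedge\Theta_P)$ is a finite extension of $H\mathbb Z$-modules $Y$. For these,
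$$\operatorname{map}_{\mathbf A}(Y,\mathbb S/\ell)\simeq\operatorname{map}\big(\Sigma^{-1}(Y\wedge_{\mathbf A}\mathbb S)/\ell,\ \mathbb S\big)\simeq0 .$$
The last step holds because the source is a wedge of shifts of $H\mathbb F_\ell$, and $\operatorname{map}(H\mathbb F_\ell,\mathbb S)\simeq0$ by Lin's theorem [L]. This proves the claim.

The extension is adjoint to a map $\Theta_P\to(\mathbb S/\ell)^s$. Applying $\mathbb S\wedge_{\mathbf A}-$ to $\mathbf A^s\to\mathbf A\wedge\Theta_P$ gives a map $\mathbb S^s\to\Theta_P$. The composite of the two is an isomorphism on $H_0(-;\mathbb F_\ell)$. Hence $\dim V_\ell\ge s$ for every $\ell$, and Lemma 1.1.2 gives $s\le s(P)$.

(3) Assembly and push-forward define a map
$$\chi\colon\Theta_P\to\mathbb K(X_{P,\mathbb Q})\to\mathbb K(\mathbb Q)\to H\mathbb Z .$$
It satisfies $\chi(y^j)=\chi(\mathcal O(j))=E_P(j)$ by [H1, Theorems 2.5.1 and 2.5.3]. The integral roots of $E_P$ are $-1,\dots,-k$, so the matrix $(\chi(y^{j-i}))_{0\le i,j\le k}$ is unitriangular. Thus $\dim W_\ell\ge k+1$ for every $\ell$.

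If $k<n$, Lemma 1.3.2 now gives $\dim V_\ell\ge k+2$. If $k=n$, then $E_P(j)=\binom{j+n}n$, so $P$ has volume $1/n!$ and is a standard simplex. The second assertion follows from Lemmas 1.1.1 and 1.1.2.

(4) This is Propositions 1.2.2 and 1.2.3 together with Theorems 1.4.4 and 1.4.5.

(5) If $X_P$ is smooth, apply Lemma 1.1.1 and Proposition 2.2.1. Conversely, suppose $\tau_{\ge0}\mathbb K(X_{P,\mathbb S})\simeq\mathbf A^s$ as modules. The split inclusion of $\tau_{\ge0}\mathcal N$ is zero on $\pi_0$ by Lemma 3.4.1, so $\pi_0\mathcal N=0$. The projection $\mathbf A^s\to\tau_{\ge0}\mathcal N$ is then null, and $\tau_{\ge0}\mathcal N\simeq0$. But for singular $X_P$, Proposition 2.2.1 and Lemma 2.1.1 show that $\mathcal N$ has non-zero rational homotopy in arbitrarily high degrees. ∎

## References

[BH] Q. Bai, Y. Hu, *Toric mirror symmetry for homotopy theorists*, arXiv:2501.06649.

[BM] P. A. Bergh, D. Madsen, *Hochschild homology and global dimension*, Bull. London Math. Soc. 41 (2009).

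[BGT1] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

[BGT2] A. Blumberg, D. Gepner, G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014).

[BHM] M. Bökstedt, W. C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).

[Bo] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. École Norm. Sup. 7 (1974).

[CMNN] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent in algebraic K-theory and a conjecture of Ausoni–Rognes*, J. Eur. Math. Soc. 22 (2020).

[CHWW] G. Cortiñas, C. Haesemeyer, M. Walker, C. Weibel, *The K-theory of toric varieties*, Trans. Amer. Math. Soc. 361 (2009).

[DGM] B. Dundas, T. Goodwillie, R. McCarthy, *The local structure of algebraic K-theory*, Springer, 2013.

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).

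[G1] J. Gubeladze, *Anderson's conjecture and the maximal monoid class over which projective modules are free*, Math. USSR Sb. 63 (1989).

[G2] J. Gubeladze, *K-theory of toric varieties revisited*, arXiv:1207.2225.

[HW] C. Haesemeyer, C. Weibel, *K-theory of matroids and monoid schemes*, arXiv:2609.19497.

[HM] L. Hesselholt, I. Madsen, *Cyclic polytopes and K-theory of truncated polynomial algebras*, Invent. Math. 130 (1997).

[H1] T. Hüttemann, *K-theory of non-linear projective toric varieties*, arXiv:math/0508431.

[H2] T. Hüttemann, *A splitting result for the algebraic K-theory of projective toric schemes*, arXiv:1007.5231.

[I] K. Igusa, *Cyclic homology and the determinant of the Cartan matrix*, J. Pure Appl. Algebra 83 (1992).

[LT] M. Land, G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019).

[L] T. Y. Lin, *Duality and Eilenberg–Mac Lane spectra*, Proc. Amer. Math. Soc. 56 (1976).

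[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

[VV] G. Vezzosi, A. Vistoli, *Higher algebraic K-theory for actions of diagonalizable groups*, Invent. Math. 153 (2003).

[W] F. Waldhausen, *Algebraic K-theory of spaces*, Lecture Notes in Math. 1126, Springer, 1985.
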